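# THE NONLINEAR σ-MODEL IN CURVED SPACE: GENERAL SOLUTION AND AN EXACT ENERGY FORMULA

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We construct the general solution of the $O(3)$ $\sigma$-model in a curved space by the inverse scattering transform. On a simply connected sample, the solutions correspond one-to-one to pairs of arbitrary holomorphic functions, and the inverse problem is solvable at every point. A solution regular on the line where the magnetization vanishes exists exactly as far as its values on that line continue analytically. For solutions on the whole half-plane, the mean energy density equals the square of the exponential type of these values.

## 1. INTRODUCTION.

Stationary states of many nonlinear media obey two-dimensional integrable elliptic equations. The dressing method supplies large families of exact solutions of such equations. It does not say what the remaining solutions are, where they are regular, or how their energy depends on the spectral data. We answer these questions for an inhomogeneous magnet.

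Gutshabash, Lipovskii and Nikulichev [1] studied a Heisenberg ferromagnet whose squared magnetization $\alpha$ is a harmonic function. They reduced it to a $\sigma$-model in a curved space, constructed solitons following [2], and estimated the energy of several solutions near the Curie point. They noted that the general inverse scattering transform method (ISTM) for the model had not been fully worked out.

Most later progress concerns the Ernst equation of gravity, which has the same linear system [3, 4] but a noncompact target. Hauser and Ernst [5] related its solutions to the analytic continuation of their axis values. Ward [6] and Woodhouse and Mason [7] recovered solutions by matrix factorization. Alekseev [8] parametrized local solutions by monodromy data and proved solvability near the base point. Dressing for noncompact symmetric spaces was made rigorous in [9]. In this theory the factorization can fail, and its existence is a separate problem; see [10], and [11] for boundary-value problems. For constant $\alpha$, harmonic maps into spheres have the loop-group representation of [12, 13]. Its normalized data are meromorphic and must satisfy extra conditions at their poles.

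Our aim is a global theory for the magnet of [1]. We use the monodromy matrix of [5, 8], the factorizations of [6, 12, 13], and a vanishing argument of the type given by Zhou [14]. To our knowledge, the resulting global bijections (Theorems 1 and 2) and the energy formula (Theorem 3) are new.

Section 2 treats the linear system and the Riemann problem. Section 3 gives the general solution on a simply connected sample. Section 4 deals with samples that reach the line $\alpha=0$, and Sec. 5 with the energy.

## 2. THE LINEAR SYSTEM AND THE RIEMANN PROBLEM.

Let ${\bf M}\wedge\triangle{\bf M}=0$ and ${\bf M}^2=\alpha$, where $\alpha$ is harmonic with conjugate $\beta$. We assume throughout that $\xi=\beta+i\alpha$ is a one-to-one coordinate on the sample. Put ${\bf S}={\bf M}/\sqrt\alpha$ and $S=\sum S_j\sigma_j$, so that $S=S^*$, $S^2=I$ and ${\rm tr}\,S=0$. The equation becomes

$${\bf S}_{\alpha\alpha}+\alpha^{-1}{\bf S}_\alpha+{\bf S}_{\beta\beta}+|\nabla{\bf S}|^2{\bf S}=0.\tag{2.1}$$

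It describes harmonic maps from $R^3$ to the sphere that are invariant under rotation about the axis $\alpha=0$. Solutions are taken to be $C^2$, and hence are real-analytic. Equation (2.1) is the case $g=S$ of the chiral equation

$$(\alpha J_\alpha)_\alpha+(\alpha J_\beta)_\beta=0,\qquad J=dg\,g^{-1},\quad g\in U(2).\tag{2.2}$$

We use two spectral parameters, related by

$$w=\beta+\frac\alpha2\Big(\frac1\lambda-\lambda\Big).\tag{2.3}$$

The map $\lambda\mapsto w$ is two-sheeted, with deck transformation $\lambda\mapsto-1/\lambda$. It commutes with complex conjugation and sends the lower half-plane to the upper one. The points $\lambda=-i,i$ lie over the branch points $w=\xi,\bar\xi$, and $\lambda=0,\infty$ lie over $w=\infty$. The derivatives at fixed $w$ are

$$D=\partial_\xi+\frac{i\lambda}{2\alpha}\frac{\lambda-i}{\lambda+i}\partial_\lambda,\qquad \bar D=\partial_{\bar\xi}-\frac{i\lambda}{2\alpha}\frac{\lambda+i}{\lambda-i}\partial_\lambda ,$$

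and the linear system [1, 3, 4] is

$$D\Psi=\frac{\lambda}{\lambda+i}J_\xi\Psi,\qquad \bar D\Psi=\frac{\lambda}{\lambda-i}J_{\bar\xi}\Psi.\tag{2.4}$$

Its scalar coefficients are $(1-\chi)/2$ and $(1-\chi^{-1})/2$, where $\chi=(1+i\lambda)/(1-i\lambda)$ and $\chi^2=(w-\bar\xi)/(w-\xi)$. Its curvature is the left-hand side of (2.2) divided by $4i\chi(w-\xi)$. The following properties are read off directly.

(a) The system is $d\Psi=0$ at $\lambda=0$ and $d\Psi=J\Psi$ at $\lambda=\infty$.

(b) If $\Psi(\lambda)$ is a solution, so is $(\Psi(\bar\lambda)^*)^{-1}$.

(c) For $g=S$, if $\Psi(\lambda)$ is a solution, so is $S\Psi(-1/\lambda)$.

(d) For ${\rm Im}\,w>0$, the only singular point is $\xi=w$, where the coefficients are $O(|\xi-w|^{-1/2})$.

Both inverse problems below have the same form. The $\lambda$-sphere is covered by two open sets $U_0\ni0$ and $U_1$, each invariant under conjugation. They meet in one annulus or in two disjoint annuli. On $U_0\cap U_1$ we are given a holomorphic matrix $V$ with $V(\bar\lambda)^*V(\lambda)=I$. We seek holomorphic invertible matrices $X_j$ on $U_j$ such that

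$$X_0V=X_1,\qquad X_0(0)=I.\tag{2.5}$$

**Lemma 1.** *Problem (2.5) has a unique solution. It satisfies $X_j(\bar\lambda)^*X_j(\lambda)=I$ and depends analytically on $V$.*

*Proof.* The matrix $V$ defines a vector bundle whose sections are the pairs with $s_0=Vs_1$. By the Birkhoff–Grothendieck theorem, this bundle is ${\cal O}(k_1)\oplus{\cal O}(k_2)$. For two sections, $B(s,s')=s_j(\bar\lambda)^*s'_j(\lambda)$ is holomorphic on the whole sphere and hence constant.

If some $k_i>0$, there is a section $s\not\equiv0$ with a zero. Then $B(s,s)=0$, so $s$ vanishes for all real $\lambda$, which is impossible. The same argument applies to the dual bundle. Thus $k_1=k_2=0$.

The form $B$ is positive definite. We take a $B$-orthonormal basis of sections as the columns of $X_j^{-1}$, and normalize by a constant unitary factor. By Liouville's theorem, any two invertible solutions of $X_0V=X_1$ differ by a constant left factor.

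Finally, choose a contour going once around each annulus. For a nearby $V$, division by the known solution gives a Riemann problem on this contour with jump close to $I$. Its Neumann series gives the analytic dependence. ∎

**Lemma 2.** *Let $V$ be locally a holomorphic function of $w$ alone, and let $g(\xi)$ be the value of the solution of (2.5) at $\lambda=\infty$. Then $g$ is a real-analytic unitary solution of (2.2), and $X_0,X_1$ satisfy (2.4).*

*Proof.* Locally in $\xi$ the contour can be kept fixed, so Lemma 1 gives analyticity and unitarity. Since $DV=0$, the functions $(DX_j)X_j^{-1}$ agree on the overlap. They define a meromorphic function on the sphere with at most a simple pole at $-i$. It vanishes at $0$ and equals $g_\xi g^{-1}$ at $\infty$. This is the first equation in (2.4), and the second follows in the same way. Their compatibility gives (2.2). ∎

## 3. GENERAL SOLUTION ON A SIMPLY CONNECTED SAMPLE.

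Let $\Omega$ be a simply connected domain in the half-plane $\alpha>0$, and fix $\xi_0\in\Omega$. By a rotation we may assume that $S(\xi_0)=\sigma_3$. We show that the solution is determined by two holomorphic functions $p,q$ on $\Omega$, which can be chosen freely.

The domain $\tilde\Omega=\{t:\xi_0+t^2\in\Omega\}$ is simply connected. Define $F$ and $T$ on it by

$$F'=F\begin{pmatrix}0&p(\xi_0+t^2)\\ q(\xi_0+t^2)&0\end{pmatrix},\qquad F(0)=I,\qquad T=F\sigma_3F^{-1}.\tag{3.1}$$

Then $F(-t)=\sigma_3F(t)\sigma_3$, and

$$T^2=I,\qquad T(0)=\sigma_3,\qquad T(-t)=\sigma_3T(t)\sigma_3.\tag{3.2}$$

Conversely, every holomorphic $T$ satisfying (3.2) comes from exactly one pair $p,q$. Indeed, (3.1) implies

$$F'=\tfrac12T'TF.\tag{3.3}$$

If we define $F$ by (3.3) and $F(0)=I$, then $F^{-1}TF$ is constant because $T'T=-TT'$. The matrix $F^{-1}F'$ anticommutes with $\sigma_3$, and it is even in $t$ by (3.2).

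We begin with the inverse problem. For $\xi\in\Omega$, choose a closed Jordan domain $K\subset\Omega$ with $\xi_0$ and $\xi$ in its interior. The preimage $\Delta$ of $\Omega$ under (2.3) is a simply connected neighborhood of $-i$ in the lower half-plane. Let $U_1$ be the union of $\Delta$ and its mirror image. Let $U_0$ be the complement of the preimage of $K$ and its mirror image. On the annulus $\Delta\cap U_0$ put

$$t(\lambda)=(\lambda+i)\Big(-\frac{\alpha}{2\lambda}\Big)^{1/2}\Big(\frac{w-\xi_0}{w-\xi}\Big)^{1/2}.\tag{3.4}$$

The first root is the principal one. The second is single-valued outside $K$ and equals $1$ at $w=\infty$. We have $t^2=w-\xi_0$ and $t(-1/\lambda)=-t(\lambda)$.

Take $V=F(t(\lambda))$ on this annulus, and extend it to the mirror annulus by $V(\bar\lambda)^*V(\lambda)=I$. Writing $X_0=X$ and $X_1=\Phi$, we set

$$XV=\Phi,\qquad X(0)=I,\qquad S(\xi)=X(\infty)\sigma_3.\tag{3.5}$$

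By uniqueness, $S$ and $\Phi$ do not depend on $K$. By Lemma 2, $S$ is a unitary solution of (2.2) on all of $\Omega$.

Since $V(-1/\lambda)=\sigma_3V(\lambda)\sigma_3$, the pair $X(-1/\lambda)\sigma_3$, $\Phi(-1/\lambda)\sigma_3$ satisfies the same jump relation. Therefore $\Phi(-1/\lambda)\sigma_3=S\Phi(\lambda)$. At $\lambda=-i$ this gives

$$S=\Phi(-i)\sigma_3\Phi(-i)^{-1}.\tag{3.6}$$

Thus $S$ is a traceless Hermitian involution and solves (2.1). At $\xi=\xi_0$, the function (3.4) is holomorphic in all of $\Delta$. Hence $X=I$, $\Phi=F(t)$ and $S=\sigma_3$ at this point.

We turn to the direct problem. Let $S$ be any solution on $\Omega$ with $S(\xi_0)=\sigma_3$, and fix $w\in\Omega\setminus\{\xi_0\}$. The pairs $P=(\xi,\lambda)$ satisfying (2.3) form a simply connected double cover $\Omega_w$ of $\Omega$. It is branched at the point $P_w=(w,-i)$, and we write $P\mapsto\tilde P$ for its deck transformation. Formula (3.4) at $\xi=\xi_0$ labels the two points over $\xi_0$ by the two roots $t$ of $t^2=w-\xi_0$.

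Let $\Psi(P,t)$ be the solution of (2.4) equal to $I$ at the point $P_0$ labeled by $t$. By (d), transport along a loop of radius $\varepsilon$ around $P_w$ is $I+O(\varepsilon^{1/2})$, and transport along a radius has a limit. Hence $\Psi$ is single-valued on $\Omega_w$ and continuous at $P_w$. By (c), there is a matrix $T(t)$ such that

$$S\Psi(\tilde P,t)=\Psi(P,t)T(t).$$

Evaluating at $P_0$ and at $P_w$, we find

$$T(t)=\sigma_3\Psi(\tilde P_0,t)=\Psi(P_w,t)^{-1}S(w)\Psi(P_w,t).\tag{3.7}$$

The first expression is obtained by integrating (2.4) along a loop around $w$. This loop can be kept fixed when $w$ varies slightly, so $T$ is holomorphic for $t\ne0$. The second expression shows that $T^2=I$. Integrating along the segment from $\xi_0$ to $w$ and using (d), we also see that $T\to\sigma_3$ as $t\to0$.

Comparison of the values at $\tilde P_0$ gives

$$\Psi(P,-t)=\Psi(P,t)T(t)\sigma_3.\tag{3.8}$$

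Together with (3.7), this yields $T(-t)=\sigma_3T(t)\sigma_3$. So $T$ satisfies (3.2), and it determines $F$, $p$ and $q$.

We next check that (3.5) with these data returns $S$. Fix $\xi$ and $K$. For $\lambda\in U_0$, define $X(\lambda)$ by integrating (2.4) inside $K$ from $\xi_0$ to $\xi$, with initial value $I$, along the branch ending at $\lambda$. The coefficients are regular there, so $X$ is holomorphic and invertible on $U_0$. By (a) and (b),

$$X(0)=I,\qquad X(\infty)=S\sigma_3,\qquad X(\bar\lambda)^*X(\lambda)=I.$$

For $\lambda\in\Delta\cap U_0$, expression (3.4) is continuous along the branch and has constant square, so it is constant. Hence $X(\lambda)=\Psi(P,t(\lambda))$.

For $\lambda\in\Delta$, put $\Phi=\Psi(P,t)F(t)$. This does not depend on the sign of $t$, by (3.8) and $TF=F\sigma_3$. It is holomorphic in $\lambda$ except possibly over $w=\xi$ and $w=\xi_0$. Along a fixed polygonal path from $\xi_0$ to $\xi$, the integral of $|\xi'-w|^{-1/2}$ is bounded uniformly in $w$. Thus $\Phi$ is bounded near these points, and its singularities are removable. Also $\det\Phi=1$, because $J$ is traceless. After reflection of $\Phi$ to the mirror image of $\Delta$, the pair $X,\Phi$ solves (3.5), as required.

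Finally, start from $p,q$ and construct $S$ by (3.5). At fixed $w$, the matrix $\Phi$ solves (2.4) on $\Omega_w$ and equals $F(t)$ at $P_0$. Thus $\Psi=\Phi F(t)^{-1}$. Equations (3.6) and (3.7) now give $T=F\sigma_3F^{-1}$, so the direct problem returns $p,q$.

The inverse map is continuous by Lemma 1, and the direct map is continuous by the first expression in (3.7). We have proved the following.

**Theorem 1.** *Formulas (3.1) and (3.5) define a bijection between all pairs $p,q$ of holomorphic functions on $\Omega$ and all solutions of (2.1) on $\Omega$ with $S(\xi_0)=\sigma_3$. It is a homeomorphism for locally uniform convergence of $p,q$ and local $C^1$ convergence of $S$.*

No smallness, decay or spectral condition is involved. The germs of $p,q$ at $\xi_0$ depend only on the germ of $S$. A solution therefore extends to a larger simply connected domain in $\alpha>0$ exactly when $p$ and $q$ do, so the nonlinearity creates no singularities of its own. Approximating $p,q$ by polynomials, we also see that every solution on $\Omega$ is a limit of solutions on the whole open half-plane.

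## 4. SAMPLES WITH A PARAMAGNETIC BOUNDARY.

We now let the sample reach the axis $\alpha=0$, where the magnetization vanishes. Let $\Sigma$ be a simply connected domain symmetric about the real axis. Let $\Sigma_0$ be its interval on that axis, and $\Sigma_+$ its part with $\alpha\ge0$. We call a solution on $\Sigma_+$ *regular* if it is $C^2$ on the corresponding solid of revolution. It is then real-analytic and even in $\alpha$. We ask which axis values $S_0(\beta)=S(0,\beta)$ can occur.

Let $G$ be holomorphic on $\Sigma$, with $G(\bar w)^*G(w)=I$. Both branch points of (2.3) lie in $\Sigma$. The complement of $\Sigma$ in the sphere therefore lifts to two disjoint connected sets, $E_0\ni0$ and $E_\infty\ni\infty$. We take $U_0$ and $U_1$ to be the complements of $E_\infty$ and $E_0$, respectively. Lemmas 1 and 2 solve the problem

$$X(\lambda)G(w)=Z(\lambda),\qquad X(0)=I,\qquad g=Z(\infty),\tag{4.1}$$

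and give a solution $g$ of (2.2) for $\alpha>0$.

Near the axis we can use the contour $|\lambda|=1$. The jump on it is analytic in $\alpha,\beta$ through $\alpha=0$, and is invariant under $(\alpha,\lambda)\mapsto(-\alpha,-\lambda)$. Hence $g$ is regular. On the axis, $X=I$ and $g=G(\beta)$.

Suppose that $S_0$ continues holomorphically to a matrix $T$ on $\Sigma$. Then $T^2=I$, ${\rm tr}\,T=0$ and $T(\bar w)=T(w)^*$, so we may take $G=T$. The pair $Z(-1/\lambda)$, $X(-1/\lambda)$ satisfies the same jump relation, whence $Z(-1/\lambda)=gX(\lambda)$. At $\lambda=-i$ we obtain $g=X(-i)T(\xi)X(-i)^{-1}$. Thus $S=g$ is a regular solution of (2.1) with axis values $S_0$.

Conversely, let $S$ be regular on $\Sigma_+$, and let $w\in\Sigma$ with ${\rm Im}\,w>0$. On the axis the two branches of $\lambda$ are $0$ and $\infty$. By (a), we can normalize a solution of (2.4) on the double cover of $\Sigma_+$ by $\Psi=I$ on the first branch over $\Sigma_0$. As in (3.7), the matrix

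$$T(w)=\Psi(P_w)^{-1}S(w)\Psi(P_w)\tag{4.2}$$

is also given by transport along a loop around $w$, and so is holomorphic. On the vertical segment from $\beta$ to $w=\beta+i\nu$, system (2.4) reads

$$\Psi_\alpha=\frac12\left[\Big(1-\frac{\nu}{\sqrt{\nu^2-\alpha^2}}\Big)J_\alpha-\frac{i\alpha}{\sqrt{\nu^2-\alpha^2}}J_\beta\right]\Psi.\tag{4.3}$$

Hence $\Psi(P_w)=I+O(\nu)$, and $T(w)\to S_0(\beta)$ locally uniformly as $\nu\to0$. By Schwarz reflection, $T$ continues $S_0$ to all of $\Sigma$.

The axis values determine a regular solution uniquely. To see this, write ${\bf S}=\sum\alpha^{2n}{\bf S}^{(n)}(\beta)$. Equation (2.1) expresses $4n^2{\bf S}^{(n)}$ through the preceding coefficients.

Finally, suppose that $T(\beta_0)=\sigma_3$ for some $\beta_0\in\Sigma_0$. Apply (3.3) in the variable $w$, with $F(\beta_0)=I$. The matrix $F^{-1}F'$ is off-diagonal, and it is anti-Hermitian for real $w$. Thus

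$$T=F\sigma_3F^{-1},\qquad F^{-1}F'=\begin{pmatrix}0&-\overline{\psi(\bar w)}\\ \psi(w)&0\end{pmatrix}.\tag{4.4}$$

Every holomorphic $\psi$ gives an admissible $T$ in this way. On the axis, $\psi$ is the Hasimoto transform [15] of the curve ${\bf S}_0$. We arrive at the following result.

**Theorem 2.** *A map $S_0$ from $\Sigma_0$ to the sphere is the axis value of a regular solution on $\Sigma_+$ if and only if it continues holomorphically to $\Sigma$. The solution is unique and is given by (4.1). Through (4.4), the regular solutions with $S_0(\beta_0)=\sigma_3$ correspond bijectively to all holomorphic functions $\psi$ on $\Sigma$.*

In particular, the normalized rotation-invariant harmonic maps of all of $R^3$ into the sphere are classified by entire functions. Theorem 2 is a nonlinear counterpart of Erdélyi's theorem on axially symmetric potentials [16].

The solution can be written explicitly whenever the segment $[\bar\xi,\xi]$ lies in $\Sigma$. Put

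$$c_k=\frac1{2\pi}\int_0^{2\pi}T(\beta+i\alpha\cos\theta)e^{-ik\theta}d\theta .$$

For $\lambda=-ie^{i\theta}$, relation (4.1) gives $T=Z^{-1}X$. The block Toeplitz operator $(c_{j-k})_{j,k\ge0}$ is therefore invertible, and the corner block of its inverse is $X(0)^{-1}Z(\infty)=S$. For a continuous matrix symbol, the finite-section method converges if the Toeplitz operators of the symbol and of its reflection $\theta\mapsto-\theta$ are both invertible [17]. Our symbol is even, so

$$S(\xi)=\lim_{N\to\infty}\Big[\big((c_{j-k})_{j,k=0}^N\big)^{-1}\Big]_{00}.\tag{4.5}$$

Compactness of the target is essential. For the hyperboloid that occurs in gravity, the ansatz $S_1+iS_2=e^{i\beta}\sinh f(\alpha)$ gives $f''+f'/\alpha=\frac12\sinh2f$. Its regular solutions with $f(0)>0$ blow up at finite $\alpha$ by the Keller–Osserman criterion, although their axis values are entire.

## 5. ENERGY OF THE SOLUTIONS ON THE HALF-PLANE.

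The part of the magnetic energy that depends on ${\bf S}$ is $\frac12\int\alpha|\nabla{\bf S}|^2d\alpha\,d\beta$ [1]. We evaluate it on large half-discs for an arbitrary solution regular on the whole half-plane $\alpha\ge0$. Write

$$\langle f\rangle_R=\frac{3}{2R^3}\iint_{\alpha>0,\ |\xi|<R}f\,\alpha\,d\alpha\,d\beta ,$$

which is the mean of $f$ over a ball in $R^3$. By Theorem 2, the axis values continue to an entire matrix $T$. We show that the mean energy density is determined by its exponential type

$$\kappa=\limsup_{|w|\to\infty}\frac{\ln\|T(w)\|}{|w|}\in[0,\infty].$$

We first obtain a lower bound. The function $u=\ln\|T\|$ is nonnegative and subharmonic, vanishes on the real axis, and satisfies $u(\bar w)=u(w)$. The first term in (4.3) is anti-Hermitian, and $\|J_\beta\|=|{\bf S}_\beta|$. Estimating $\Psi$ and $\Psi^{-1}$ in (4.2), we obtain

$$u(\beta+i\nu)\le\int_0^\nu\frac{\alpha|{\bf S}_\beta|\,d\alpha}{\sqrt{\nu^2-\alpha^2}}.\tag{5.1}$$

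Put

$$m(r)=\frac{2}{\pi r}\int_0^\pi u(re^{i\theta})\sin\theta\,d\theta .$$

Since $|\sin n\theta|\le n\sin\theta$, the $n$th sine coefficient of $u(re^{i\theta})$ is at most $nr\,m(r)$ in modulus. The harmonic majorant of $u$ in the half-disc of radius $r$ then gives $u(w)\le m(r)({\rm Im}\,w+O(1/r))$ for fixed $w$. Consequently, $\kappa\le\liminf m(r)$.

Set $\nu=\sqrt{r^2-\beta^2}$ in (5.1) and integrate over $|\beta|<r$. The left-hand side becomes $\frac\pi2r^2m(r)$. Multiply by $r(R^2-r^2)^{-1/2}$ and integrate over $0<r<R$, using

$$\int_\rho^R\frac{r\,dr}{\sqrt{(R^2-r^2)(r^2-\rho^2)}}=\frac\pi2 .$$

The result is

$$\frac3{2R^3}\int_0^R\frac{r^3m(r)\,dr}{\sqrt{R^2-r^2}}\le\langle|{\bf S}_\beta|\rangle_R .$$

The weight on the left has total mass one. By Fatou's lemma and the Cauchy–Schwarz inequality,

$$\liminf\langle|{\bf S}_\beta|\rangle_R\ge\kappa,\qquad\liminf\langle|{\bf S}_\beta|^2\rangle_R\ge\kappa^2.\tag{5.2}$$

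This settles the case $\kappa=\infty$, and we assume from now on that $\kappa<\infty$.

For the upper bound, we associate with each regular solution of (2.2) the function

$$h=-\frac12\int_0^\alpha{\rm tr}\,(J_\beta^2-J_\alpha^2)\,\alpha'\,d\alpha'.$$

It is the analogue of the logarithm of the conformal factor in gravity. We prove that for $g=S$,

$$h\le\tfrac12\kappa^2\alpha^2.\tag{5.3}$$

The idea is to deform $T$ to a constant within the class of unitary axis data.

By the Phragmén–Lindelöf principle, $\|T(w)\|\le e^{\kappa|{\rm Im}\,w|}$. So $Y=e^{i\kappa w}T(w)T(0)$ is entire, unitary on the real axis and contractive above it, with $Y(0)=I$. Potapov's theorem [18] states that every such matrix equals $Y_\ell$ for some $\ell\ge0$, where

$$\partial_\tau Y_\tau=iw\Pi(\tau)Y_\tau,\qquad Y_0=I,$$

and $\Pi$ is measurable with $\Pi\ge0$ and ${\rm tr}\,\Pi=1$. Comparing determinants gives $\ell=2\kappa$. The family $G_\tau=e^{-iw\tau/2}Y_\tau T(0)$ therefore satisfies

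$$\dot G_\tau=iwHG_\tau,\qquad G_0=T(0),\qquad G_{2\kappa}=T,\qquad H=\Pi-\tfrac12I.\tag{5.4}$$

Here $H$ is Hermitian with $\|H\|\le\frac12$, so its trace norm is at most $1$. Also $\|G_\tau^{\pm1}(w)\|\le e^{\tau|w|/2}$.

Each $G_\tau$ defines a regular solution $g$ by (4.1). If we approximate $\Pi$ in $L^1$ by step functions with the same properties, the final matrix $G_{2\kappa}$ converges locally uniformly. By Lemma 1, the corresponding $h$ converges. It is thus enough to prove (5.3) for the endpoint of a family (5.4) with piecewise constant $H$.

Write $X=I+\lambda W/\alpha+O(\lambda^2)$. The first order in $\lambda$ of (2.4) gives

$$W_\alpha=\alpha J_\beta,\qquad W_\beta=-\alpha J_\alpha,\tag{5.5}$$

and $W=0$ on the axis. Differentiating (4.1) in $\tau$, we find

$$\dot ZZ^{-1}=\dot XX^{-1}+iwXHX^{-1}.$$

This function is holomorphic on the sphere except for a simple pole at $\lambda=0$. Its value at infinity is therefore its constant term at zero:

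$$C:=\dot gg^{-1}=i\beta H+\tfrac i2[W,H].$$

Since $\dot J=dC+[C,J]$, we have $\dot h_\alpha=-\alpha\,{\rm tr}(J_\beta C_\beta-J_\alpha C_\alpha)$. By (5.5),

$$C_\beta=iH-\tfrac{i\alpha}2[J_\alpha,H],\qquad C_\alpha=\tfrac{i\alpha}2[J_\beta,H].$$

The commutator terms cancel in the trace, leaving $\dot h_\alpha=-i\,{\rm tr}(W_\alpha H)$. Thus

$$\dot h=-i\,{\rm tr}(WH).\tag{5.6}$$

This is a version of the transformation law of the conformal factor under the Geroch group [19].

The matrix $X=ZG_\tau^{-1}$ is entire in $\lambda$ and unitary for real $\lambda$. As $\lambda\to\infty$, $Z$ is bounded and $|w|=\alpha|\lambda|/2+O(1)$. So $X$ has exponential type at most $\tau\alpha/4$. Bernstein's inequality [20] says that an entire function of type $a$, bounded by $1$ on the real axis, has derivative bounded by $a$ there. Applied to the matrix elements of $X$, it gives $\|W\|\le\tau\alpha^2/4$.

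By (5.6), $\dot h\le\tau\alpha^2/4$. Since $h=0$ at $\tau=0$, integration over $0\le\tau\le2\kappa$ proves (5.3).

It remains to pass from $h$ to the energy. For $g=S$, Eq. (2.1) gives

$$h_\alpha=\alpha(|{\bf S}_\beta|^2-|{\bf S}_\alpha|^2),\qquad h_\beta=-2\alpha\,{\bf S}_\alpha\cdot{\bf S}_\beta,\qquad h_{\alpha\alpha}+h_{\beta\beta}=|\nabla{\bf S}|^2 .$$

The function $Q=\frac12\kappa^2\alpha^2-h$ is smooth and nonnegative on $R^3$, and vanishes on the axis. With $\triangle_3$ the Laplacian in $R^3$,

$$\triangle_3Q=2(\kappa^2-|{\bf S}_\beta|^2),\qquad(\triangle_3-2\alpha^{-1}\partial_\alpha)Q=-2|{\bf S}_\alpha|^2.\tag{5.7}$$

By the first equation, the mean of $Q$ over the sphere of radius $R$ is

$$\frac23\int_0^Rr\big(\kappa^2-\langle|{\bf S}_\beta|^2\rangle_r\big)\,dr .$$

This is nonnegative by (5.3), and bounded above by $o(R^2)$ by (5.2). Hence $\langle Q\rangle_R=o(R^2)$.

Let $\varphi$ be a smooth radial function with compact support in $R^3$, and put $\varphi_R({\bf x})=\varphi({\bf x}/R)$. Multiply (5.7) by $\varphi_R$ and integrate by parts. The axis contributes no boundary terms, and $\triangle_3\varphi_R$ and $\alpha^{-1}\partial_\alpha\varphi_R$ are $O(R^{-2})$. Therefore

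$$\int(\kappa^2-|{\bf S}_\beta|^2)\varphi_R\,d^3x=o(R^3),\qquad\int|{\bf S}_\alpha|^2\varphi_R\,d^3x=o(R^3).$$

Letting $\varphi$ decrease to the indicator of the unit ball, we obtain $\limsup\langle|{\bf S}_\beta|^2\rangle_R\le\kappa^2$ and $\langle|{\bf S}_\alpha|^2\rangle_R\to0$. Together with (5.2), this proves the energy formula.

**Theorem 3.** *For every solution of (2.1) regular on the half-plane $\alpha\ge0$,*

$$\lim_{R\to\infty}\langle|\nabla{\bf S}|^2\rangle_R=\kappa^2,$$

*where $\kappa\in[0,\infty]$ is the exponential type of its axis values. If $\kappa<\infty$, then also*

$$\big\langle|{\bf S}_\alpha|^2+(|{\bf S}_\beta|-\kappa)^2\big\rangle_R\to0 .$$

Thus every state of finite energy density has, in the mean, the gradient of the spiral $(\cos\kappa\beta,\sin\kappa\beta,0)$. This spiral gives equality in (5.3). Three consequences follow.

First, $\kappa=0$ forces $T$ to be bounded and hence constant. A solution whose energy on half-discs is $o(R^3)$, even along one sequence of radii, is therefore constant. The usual monotonicity formula for harmonic maps gives this conclusion only for energy $o(R)$.

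Second, Bernstein's inequality for $T$ gives the sharp estimate $|{\bf S}_\beta(0,\beta)|^2\le\lim\langle|\nabla{\bf S}|^2\rangle_R$ at every point of the axis.

Third, consider solutions of period $2\pi$ in $\beta$. A periodic entire function of exponential type is a trigonometric polynomial, and its type is its degree. The periodic states of finite energy density thus correspond bijectively to the loops in the sphere given by trigonometric polynomials. Their mean energy density is quantized: it equals $N^2$, where $N$ is the degree of the loop. The regular Painlevé III solutions of [1], whose axis values are circles of latitude, form the simplest such family.
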